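\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{The Sharp Rate Penalty of Universal\\ Rate-Distortion-Perception Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A universal representation lets one encoder serve a whole collection of distortion and perception constraints, with only the decoder changing. Zhang, Qian, Chen and Khisti \cite{zhang} showed that this costs no extra rate for a scalar Gaussian source under MSE distortion and squared Wasserstein-2 perception loss. We determine the worst-case cost over all square-integrable sources in $\R^m$. Under the same losses, the rate penalty is at most $m$ times
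\[
\max_{0\le u\le 1/2}\ \frac{1-2u}{2(1-u)^2}\,\log_2\frac{1}{1-u^2}\approx0.0704\text{ bits},
\]
and a source built from a two-layer random codebook attains this bound up to $O(\log m)$. The same source gives the same lower bound for every perception measure. For an arbitrary perception measure, we show that the penalty is at most $\frac m2\log_2\frac43\approx0.2075\,m$ bits, and that this is optimal in every dimension. In the Wasserstein case we also find the exact cost per dimension when the constraints are relaxed by any given factor. Finally, in that case universality at most doubles the rate, and the factor two is sharp already for scalar sources.
\end{abstract}

\section{Introduction}

A lossy compression system can be judged by how close each reconstruction is to its input, and also by how close the distribution of the reconstructions is to that of the source. These goals compete, and the rate-distortion-perception function of Blau \& Michaeli \cite{blau} describes the best compromise at each rate. Different points of this tradeoff generally call for different encoders. This is inconvenient when data are compressed once and decoded later for several purposes.

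Zhang et al.\ \cite{zhang} asked how much rate must be added if the encoder is fixed and only the decoder may vary. They called this amount the rate penalty, and proved that it vanishes for a scalar Gaussian source under MSE and squared Wasserstein-2 losses \cite[Theorem 3]{zhang}. For other sources they gave a guarantee of a different kind: a distortion-optimal encoder meets every perception constraint with at most twice the distortion. Exact universality is now known to fail even for Gaussian vectors \cite{qu}. It is therefore natural to ask how large the penalty can be.

Our contributions are as follows. Under MSE and Wasserstein-2 losses, we bound the penalty of every source by about $0.0704$ bits per dimension, and we construct sources showing that the constant is optimal. Both statements are special cases of an exact tradeoff between extra rate and a multiplicative relaxation of the constraints. We then allow an arbitrary perception measure. The worst-case penalty always lies between $0.0704$ and $0.2075$ bits per dimension in high dimensions, and neither end of this range can be improved. Lastly, we give a sharp dimension-free bound for the Wasserstein case, which is the relevant one at low rates.

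\section{Related Works}

The distortion-perception region of a fixed representation under MSE was described in \cite{zhang} and by Freirich et al.\ \cite{freirich}, whose explicit formula for the Wasserstein-2 case we use. Without common randomness, a distortion-optimal encoder is optimal at every Wasserstein-2 perception level \cite{yan21,yan22}. With common randomness, which is the setting of \cite{zhang} and of this paper, the situation is different. The optimal rate allocation for a Gaussian vector depends on the perception constraint \cite{qian}, and Qu et al.\ \cite{qu} observed that universal representations then need not exist.

The closest work is that of Wang et al.\ \cite{wang}. They study Gaussian vectors with limited common randomness and analyze one representation, obtained from reverse water-filling. They show that the ratio of the optimal distortion to the distortion of this representation is at least about $0.7517$. Our results assume unlimited common randomness, but they cover all sources, optimize over all representations, and give the extra rate needed to meet the constraints exactly. We know of no earlier sharp bound on the rate penalty for general sources.

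Source-independent bounds on a rate loss go back to Zamir \cite{zamir} and Lastras \& Berger \cite{lastras}, who supplement a given description by a Gaussian observation of the source. In our problem, that idea combined with posterior sampling gives a penalty of at most $1/2$ bit per dimension. Our upper bounds keep the idea of a supplementary description, but take it from the Gaussian extremal inequality for self-couplings of Zou, Chen, \"Ozg\"ur and Wang \cite{zou} (Lemma~\ref{lem:self} below).

\section{Rate-Distortion-Perception Representations}

Throughout, $X\sim p_X$ takes values in $\R^m$ and $\E\norm X^2<\infty$. Distortion is measured by MSE. A \emph{perception measure} is any non-negative function $d$ of two distributions on $\R^m$ with $d(p,q)=0$ if and only if $p=q$. Information is measured in nats unless bits are specified. For $D\in[0,\infty)$ and $P\in[0,\infty]$, let
\[
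R(D,P)=\inf\big\{I(X;\hat X):\ \E\norm{X-\hat X}^2\le D,\ d(p_X,p_{\hat X})\le P\big\},
\]
and let $\Omega(R)=\{(D,P):R(D,P)\le R\}$. Note that $R(D,0)$ and $R(D,\infty)$ do not depend on $d$.

\begin{definition}[Rate penalty \cite{zhang}]
Let $\Theta$ be a non-empty set of $(D,P)$ pairs for which
\[
\bar R(\Theta)=\sup_{(D,P)\in\Theta}R(D,P)
\]
is finite. A representation $Z$ of $X$ is \emph{$\Theta$-universal} if, for each $(D,P)\in\Theta$, there is a Markov chain $X\leftrightarrow Z\leftrightarrow\hat X$ with $\E\norm{X-\hat X}^2\le D$ and $d(p_X,p_{\hat X})\le P$. Let $R(\Theta)$ be the infimum of $I(X;Z)$ over such $Z$. The rate penalty is
\[
A(\Theta)=R(\Theta)-\bar R(\Theta).
\]
\end{definition}

These quantities have an operational meaning. With common randomness, the one-shot rate of a single encoder serving $\Theta$ lies between $R(\Theta)$ and $R(\Theta)+\log_2(R(\Theta)+1)+5$, when rates are expressed in bits \cite[Theorem 2]{zhang}.

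One may also be willing to relax the constraints. For $\gamma\ge1$ we write
\[
\gamma\Theta=\{(\gamma D,\gamma P):(D,P)\in\Theta\},\qquad A_\gamma(\Theta)=R(\gamma\Theta)-\bar R(\Theta),
\]
so that $A_1=A$.

\subsection{Wasserstein Case}

Let $r(u)=\frac12\ln\frac1{1-u^2}$, the mutual information between two jointly Gaussian variables with correlation $u$. Define
\begin{equation}\label{eq:c}
c(\gamma)=\sup\big\{\lambda\,r(u):\ \lambda\in[0,1],\ u\in[0,1),\ \lambda(1-\lambda)(1-u)^2-\gamma\lambda u^2=\gamma(\gamma-1)\big\},
\end{equation}
with $\sup\emptyset=0$. We have $c(\gamma)>0$ exactly when $\gamma(\gamma-1)<1/4$. For $\gamma=1$ the constraint can be solved for $\lambda$, which gives
\begin{equation}\label{eq:c1}
c(1)=\max_{0\le u\le1/2}\frac{1-2u}{(1-u)^2}\,r(u)\approx0.0488\text{ nats}\approx0.0704\text{ bits}.
\end{equation}
The maximum is attained at $u\approx0.387$.

\begin{theorem}[Upper bound for all sources]\label{thm:upper}
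Assume $d=W_2^2$. For every source in $\R^m$, every $\Theta$ and every $\gamma\ge1$,
\[
A_\gamma(\Theta)\le m\,c(\gamma).
\]
In particular, $A(\Theta)\le m\,c(1)$.
\end{theorem}

The representation behind Theorem~\ref{thm:upper} is a mixture of two encoders. With probability $\lambda$, it sends a distortion-optimal description together with a supplement of rate $m\,r(u)$. Otherwise it sends the description that is optimal for perfect perception. Although simple, this scheme cannot be improved in the worst case.

\begin{theorem}[Matching lower bound]\label{thm:lower}
Fix $\gamma\ge1$ with $c(\gamma)>0$. For every sufficiently large $m$, there are a finitely supported source in $\R^m$ and a rate $R$ such that, for every perception measure $d$,
\[
A_\gamma(\Omega(R))\ge m\,c(\gamma)-5\ln m.
\]
\end{theorem}

The source consists of random points on spheres whose centers are scattered at random in a large ball. Naming the center is an efficient way to obtain low distortion, but the centers are far from typical source points, so it serves perception poorly. Perfect perception can be obtained efficiently by describing the source point exactly, or by ignoring the spheres altogether. We choose the numbers of centers and of points so that these two strategies tie, in a Lagrangian sense, with naming the center and adding a supplement. The main step of the proof shows that no other encoder does better than all three.

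\subsection{General Perception Measures}

The proof of Theorem~\ref{thm:upper} uses the fact that, under $W_2^2$, it is enough to serve the two ends of the tradeoff. For other perception measures the intermediate constraints matter, and the answer changes.

\begin{theorem}[Arbitrary perception measures]\label{thm:general}\leavevmode
\begin{enumerate}
\item[(a)] For every source in $\R^m$, every perception measure and every $\Theta$,
\[
A(\Theta)\le\frac m2\ln\frac43.
\]
\item[(b)] Let $m\ge1$, $\epsilon>0$ and $X\sim\N(0,I_m)$. There are a metric $d$ on the set of distributions and a finite set $\Theta$ for which $A(\Theta)\ge\frac m2\ln\frac43-\epsilon$.
\end{enumerate}
\end{theorem}

The representation in part (a) depends only on $p_X$ and $\bar R(\Theta)$, so it can be designed before the perception measure is chosen. Part (b) with $m=1$ shows that the zero penalty of the scalar Gaussian source depends on the choice of $d$: for a suitable metric, this source is as bad as any. Together, the three theorems give the following picture.

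\begin{corollary}
Let $\mathcal A_m(d)$ be the supremum of $A(\Theta)$ over all sources in $\R^m$ and all $\Theta$. For every perception measure $d$,
\[
m\,c(1)-O(\ln m)\le\mathcal A_m(d)\le\frac m2\ln\frac43,
\]
where the $O(\ln m)$ term does not depend on $d$. Moreover,
\[
\lim_{m\to\infty}\frac{\mathcal A_m(W_2^2)}{m}=c(1),\qquad\sup_d\mathcal A_m(d)=\frac m2\ln\frac43\quad\text{for every }m.
\]
\end{corollary}

\subsection{Low Rates}

A bound per dimension says little when the rate itself is far below one bit per dimension. In that regime the following result applies.

\begin{theorem}[At most twice the rate]\label{thm:double}
Assume $d=W_2^2$. Then $R(\Theta)\le2\bar R(\Theta)$ for every source and every $\Theta$. For every $\epsilon>0$, there are a scalar source with three values and a set $\Theta$ such that $\bar R(\Theta)>0$ and $R(\Theta)\ge(2-\epsilon)\bar R(\Theta)$.
\end{theorem}

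Thus a small penalty in bits can be a large one in relative terms. There are sources for which keeping two separate descriptions is essentially optimal.

\section{Discussion}

\textbf{Limitations}. The constant $c(\gamma)$ is optimal as $m\to\infty$, and we do not determine $\mathcal A_m(W_2^2)$ for a fixed $m$. The sources in Theorem~\ref{thm:lower} are designed to be difficult and operate at a rate of order $m\ln m$. The metric in Theorem~\ref{thm:general}(b) is artificial and is not convex in its second argument. The worst case among convex perception measures lies between our two constants and remains open. All results concern MSE distortion and unlimited common randomness.

\section{Conclusion}

For every square-integrable source, a fixed encoder can meet the entire distortion-perception tradeoff at a small additive cost in rate. The optimal bound on this cost is about $0.0704$ bits per dimension under the Wasserstein-2 measure, and no perception measure admits a smaller one. The optimal bound valid for all perception measures is $\frac12\log_2\frac43$ bits per dimension.

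\appendix

\section{Theoretical Results}

\subsection{Supplementary Descriptions}

Let $\K$ be the set of triples $(R,M,T)\in[0,\infty)^3$ for which there are $\R^m$-valued random variables $Y$ and $\hat X$, jointly distributed with $X$, such that
\[
I(X;Y,\hat X)\le R,\qquad\E\norm{X-Y}^2\le M,\qquad\E\norm{X-\hat X}^2\le T,\qquad p_{\hat X}=p_X.
\]
Increasing a coordinate keeps a triple in $\K$.

\begin{lemma}\label{lem:K}
The set $\K$ is convex and closed.
\end{lemma}

\begin{proof}
Under a mixture of kernels $p_{Y\hat X|X}$, the mutual information is convex, the two errors are linear, and the law of $\hat X$ is preserved. This gives convexity. Along a convergent sequence in $\K$, the second moments of $(X,Y,\hat X)$ are bounded, so a subsequence of the joint laws converges weakly. In the limit, $X$ and $\hat X$ still have law $p_X$. Mutual information and mean squared error are weakly lower semicontinuous, so the limiting triple is in $\K$.
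\end{proof}

The next lemma is the isotropic form of the Gaussian extremality result of Zou et al.\ \cite{zou}. We include a short proof to keep the paper self-contained.

\begin{lemma}[Self-coupling inequality \cite{zou}]\label{lem:self}
Let $v=\E\norm{X-\E X}^2$ and $u\in[0,1)$. There is $\hat X\sim p_X$ with
\[
I(X;\hat X)\le m\,r(u),\qquad\E\norm{X-\hat X}^2\le2(1-u)v.
\]
\end{lemma}

\begin{proof}
We may assume $\E X=0$ and $v>0$. Suppose first that $X$ has finite support. For $\beta\ge0$, let $g(\beta)$ be the minimum of $I(X;\hat X)+\beta\E\norm{X-\hat X}^2$ over couplings of $p_X$ with itself. By strict convexity, the minimizer $\pi_\beta$ is unique, symmetric and continuous in $\beta$. Write $\E\ip X{\hat X}=\theta(\beta)v$ under $\pi_\beta$. Then $\theta(0)=0$, $g(0)=0$ and $g'(\beta)=2v(1-\theta(\beta))$. The optimality conditions and symmetry give the usual scaling form
\[
\pi_\beta(x,\hat x)=f(x)f(\hat x)e^{-\beta\norm{x-\hat x}^2},\qquad f>0\text{ on the support of }p_X.
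\]

For $\beta>0$, let $V=\frac12(X+\hat X)+N$, where $N\sim\N(0,\frac1{8\beta}I_m)$ is independent of $(X,\hat X)$. By the parallelogram law, the joint density of $(X,\hat X,V)$ at $(x,\hat x,z)$ is proportional to
\[
f(x)e^{-2\beta\norm{z-x}^2}\cdot f(\hat x)e^{-2\beta\norm{z-\hat x}^2}.
\]
Hence $X$ and $\hat X$ are conditionally i.i.d.\ given $V$. With $b=\E[X|V]$, we obtain
\[
\E\norm b^2=\theta v,\qquad\E\ip bV=\E\ip XV=\frac{(1+\theta)v}2,\qquad\E\norm V^2=\frac{(1+\theta)v}2+\frac m{8\beta}.
\]
In particular $\theta\ge0$. The inequality $(\E\ip bV)^2\le\E\norm b^2\,\E\norm V^2$ simplifies to $2\beta v(1-\theta^2)\le m\theta$. Therefore $\theta(\beta)\ge u_\beta$, where $u_\beta\in[0,1)$ solves $m\,r'(u_\beta)=2\beta v$.

The function $\bar g(\beta)=\min_{w\in[0,1)}\{m\,r(w)+2\beta v(1-w)\}$ has $\bar g(0)=0$ and derivative $2v(1-u_\beta)$. It follows that $g\le\bar g$. Since $\theta$ is continuous and $u_\beta\to1$, we can choose $\beta$ with $\theta(\beta)=u$. For this coupling, $\E\norm{X-\hat X}^2=2(1-u)v$ and
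\[
I(X;\hat X)=g(\beta)-2\beta v(1-u)\le\bar g(\beta)-2\beta v(1-u)\le m\,r(u).
\]

For general $X$, let $X_n$ be conditional expectations of $X$ on finite partitions, with variances $v_n\to v$. Couple $X_n$ with $\hat X_n$ as above. Then draw $X$ from $X_n$ and $\hat X$ from $\hat X_n$ independently, each through the kernel $p_{X|X_n}$. This gives $I(X;\hat X)\le m\,r(u)$ and $\E\norm{X-\hat X}^2=2v-2uv_n$. Lemma~\ref{lem:K}, with $Y=\hat X$, lets us pass to the limit.
\end{proof}

Given a rate $R\ge0$, denote the distortions at the two ends of the tradeoff by
\begin{equation}\label{eq:ends}
D_\infty=\inf\{D:R(D,\infty)\le R\},\qquad D_0=\inf\{D:R(D,0)\le R\}.
\end{equation}

\begin{lemma}\label{lem:points}
We have $(R,D_0,D_0)\in\K$ and, for every $u\in[0,1)$,
\[
\big(R+m\,r(u),\ (1-u^2)D_\infty,\ 2(1-u)D_\infty\big)\in\K.
\]
In particular, $D_\infty\le D_0\le2D_\infty$.
\end{lemma}

\begin{proof}
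The first claim follows from Lemma~\ref{lem:K} by taking $Y=\hat X$. For the second, fix $\epsilon>0$. Quantizing a nearly optimal reconstruction gives a finitely valued $J$ with
\[
I(X;J)\le R+\epsilon,\qquad D':=\E\norm{X-b}^2\le D_\infty+\epsilon,\qquad\text{where }b=\E[X|J].
\]
Apply Lemma~\ref{lem:self} to each conditional law $p_{X|J=j}$. The resulting $\hat X$ has the same conditional law as $X$ given $J$, and
\[
I(X;\hat X|J)\le m\,r(u),\qquad\E\norm{X-\hat X}^2\le2(1-u)D'.
\]
The last inequality is equivalent to $\E\ip{X-b}{\hat X-b}\ge uD'$. So $Y=b+u(\hat X-b)$ satisfies $\E\norm{X-Y}^2\le(1-u^2)D'$. Also, $I(X;Y,\hat X)\le I(X;J,\hat X)\le R+\epsilon+m\,r(u)$. Let $\epsilon\to0$ and use Lemma~\ref{lem:K}. The choice $u=0$ gives $D_0\le2D_\infty$, and $D_\infty\le D_0$ holds by definition.
\end{proof}

\subsection{Wasserstein Case: Upper Bound}

For a representation $Z$, put $\tilde X=\E[X|Z]$, $M=\E\norm{X-\tilde X}^2$ and $W=W_2(p_X,p_{\tilde X})$. Freirich et al.\ \cite[Theorems 1 and 3]{freirich} show that
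\begin{equation}\label{eq:fmm}
\min\big\{\E\norm{X-\hat X}^2:\ X\leftrightarrow Z\leftrightarrow\hat X,\ W_2^2(p_X,p_{\hat X})\le P\big\}=M+(W-\sqrt P)_+^2,
\end{equation}
and that the minimum is attained.

\begin{lemma}[The two ends suffice]\label{lem:ends}
Assume $d=W_2^2$, and define $D_\infty$ and $D_0$ by \eqref{eq:ends} with $R=\bar R(\Theta)$. If $(R',\gamma D_\infty,\gamma D_0)\in\K$, then $R(\gamma\Theta)\le R'$.
\end{lemma}

\begin{proof}
Let $Z=(Y,\hat X)$ be the pair provided by the definition of $\K$. By \eqref{eq:fmm}, its parameters satisfy $M\le\gamma D_\infty$ and $M+W^2\le\gamma D_0$.

Take $(D,P)\in\Theta$. The infimum defining $R(D,P)$ is attained, by the compactness argument of Lemma~\ref{lem:K} and the weak lower semicontinuity of $W_2$. View a minimizer as a representation, with parameters $M'$ and $W'$. Its rate is at most $R$, so \eqref{eq:fmm} gives
\[
M'\ge D_\infty,\qquad M'+W'^2\ge D_0,\qquad M'+(W'-\sqrt P)_+^2\le D.
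\]
Thus $M\le\gamma M'$ and $M+W^2\le\gamma M'+\gamma W'^2$. We claim that
\[
M+(W-\sqrt{\gamma P})_+^2\le\gamma M'+(\sqrt\gamma\,W'-\sqrt{\gamma P})_+^2.
\]
If $W\le\sqrt\gamma\,W'$, this follows from $M\le\gamma M'$. Otherwise it follows from the bound on $M+W^2$, because $w\mapsto w^2-(w-\sqrt{\gamma P})_+^2$ is non-decreasing on $[0,\infty)$. The right side is at most $\gamma D$. By \eqref{eq:fmm}, $Z$ therefore meets the constraint $(\gamma D,\gamma P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $R=\bar R(\Theta)$. By Lemma~\ref{lem:ends}, it suffices to show that
\[
(R+m\,c(\gamma),\gamma D_\infty,\gamma D_0)\in\K.
\]
If $D_0=D_\infty$, this is immediate from Lemma~\ref{lem:points}. Otherwise $D_\infty>0$, and we put
\[
\rho=D_0/D_\infty\in(1,2],\qquad\Delta=\gamma(\rho-1)>0.
\]
Mixing the two points of Lemma~\ref{lem:points} shows that $(R+m\lambda r(u),MD_\infty,TD_\infty)\in\K$ for all $\lambda\in[0,1]$ and $u\in[0,1)$, where
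\[
M=\lambda(1-u^2)+(1-\lambda)\rho,\qquad T=M+\lambda(1-u)^2.
\]
We need $M\le\gamma$, $T\le\gamma\rho=\gamma+\Delta$ and $\lambda r(u)\le c(\gamma)$.

If $\Delta\ge1$, take $\lambda=1$ and $u=0$. If $\Delta<1$, let $u$ range over $[0,1-\sqrt\Delta]$ and set $\lambda=\Delta/(1-u)^2$. Then $T=M+\Delta$, so the condition on $T$ follows from the one on $M$. If $M\le\gamma$ at $u=0$, no extra rate is needed. Otherwise, note that $\lambda=1$ and $M\le1$ at $u=1-\sqrt\Delta$. By continuity, $M=\gamma$ for some $u$. Substituting $\rho=1+\lambda(1-u)^2/\gamma$, this equation becomes
\[
1-\lambda u^2+\frac{\lambda(1-\lambda)(1-u)^2}\gamma=\gamma.
\]
This is the constraint in \eqref{eq:c}, so $\lambda r(u)\le c(\gamma)$.
\end{proof}

\subsection{Lower Bound for Every Perception Measure}

We use two lemmas. The first controls the number of random points in all balls at once.

\begin{lemma}\label{lem:vc}
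Let $\mu_n$ be the empirical measure of $n$ i.i.d.\ samples from a distribution $\mu$ on $\R^m$. With probability at least $3/4$, every closed ball $B$ satisfies
\[
\mu_n(B)\le2\mu(B)+\frac{4(m+1)\ln(2n+1)+4\ln16}n.
\]
\end{lemma}

\begin{proof}
Consider a class of sets with growth function $S$. The relative deviation inequality of Vapnik and Chervonenkis \cite[Theorem 5.1]{bbl} states that, with probability at least $1-\delta$, all sets $B$ in the class satisfy
\[
\mu_n(B)-\mu(B)\le2\sqrt{\mu_n(B)\,\eta},\qquad\eta=\frac{\ln S(2n)+\ln(4/\delta)}n.
\]
Balls have VC dimension $m+1$ \cite{dudley}, so $S(2n)\le(2n+1)^{m+1}$. Take $\delta=1/4$ and use $2\sqrt{\mu_n(B)\eta}\le\mu_n(B)/2+2\eta$.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $m\ge3$ and $0<s\le1/2$. Let $G$ be uniform on the sphere of radius $\sqrt m$ in $\R^m$, and put $k(\xi)=\E e^{-s\norm{G-\xi}^2}$. Then $k$ is a non-increasing function of $\norm\xi$, and $\int k(\xi)\,d\xi=(\pi/s)^{m/2}$. If $\norm\xi=\varrho\sqrt m$, then
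\begin{equation}\label{eq:kbound}
k(\xi)\le2\sqrt m\,\sup_{w\in[0,1)}\exp\big\{-(m-3)r(w)-sm\big(1-w^2+(\varrho-w)^2\big)\big\}.
\end{equation}
\end{lemma}

\begin{proof}
The integral follows from Fubini's theorem. By rotational symmetry,
\[
k(\xi)=e^{-sm-s\norm\xi^2}\psi(2s\norm\xi),\qquad\psi(\theta)=\E e^{\theta G_1}.
\]
The odd moments of $G_1$ vanish, and
\[
\E G_1^{2j+2}=\frac{(2j+1)m}{m+2j}\,\E G_1^{2j}\le(2j+1)\,\E G_1^{2j}.
\]
Comparing power series gives $\psi'(\theta)\le\theta\psi(\theta)$ for $\theta\ge0$. So the derivative of $\ln k$ with respect to $\norm\xi$ is at most $-2s(1-2s)\norm\xi\le0$.

Finally, $G_1/\sqrt m$ has density $b_me^{-(m-3)r(w)}$ on $(-1,1)$, where
\[
b_m=\frac{\Gamma(m/2)}{\sqrt\pi\,\Gamma((m-1)/2)}\le\sqrt m.
\]
Hence $k(\xi)=b_m\int_{-1}^1e^{-(m-3)r(w)-sm(1+\varrho^2-2\varrho w)}\,dw$. The integrand does not decrease when $w$ is replaced by $|w|$, and \eqref{eq:kbound} follows.
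\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{Parameters.} A feasible point of \eqref{eq:c} with $\lambda>0$ has $u\le1/2$. So the supremum is attained by compactness. Since $c(\gamma)>0$, a maximizer satisfies $0<\lambda<1$ and $0<u<1/2$. Put
\[
t=\frac{1-\lambda}\gamma\in(0,1),\qquad\ell=u+t(1-u),\qquad s=\frac{r'(u)}{2\ell}=\frac u{2(1-u^2)\ell}.
\]
The constraint in \eqref{eq:c} reads $t(1-u)^2-u^2=(\gamma-1)/\lambda\ge0$. Hence $\ell\ge u/(1-u)$, and so $s<1/2$. Because $r''\ge1$, the function $w\mapsto r(w)+s(t(1-w)^2-w^2)$ is convex. Its derivative vanishes at $u$ by the choice of $s$. Therefore
\begin{equation}\label{eq:kappa}
\kappa:=\min_{w\in[0,1)}\big\{r(w)+s\big(t(1-w)^2-w^2\big)\big\}=r(u)+\frac{s(\gamma-1)}\lambda>0.
\end{equation}
Furthermore,
\begin{equation}\label{eq:half}
s+\kappa=r(u)+s(1-u)(1+\ell)=r(u)+\frac{u\,(1+1/\ell)}{2(1+u)}\le r(u)+\frac1{2(1+u)}<\frac12,
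\end{equation}
where the last step uses $r(u)\le\frac{u^2}{2(1-u^2)}<\frac u{2(1+u)}$. These parameters do not depend on $m$. From now on, $m$ is sufficiently large.

\medskip\noindent\textbf{The source.} Let
\[
\Lambda=\frac12\ln(2sm^2)+\frac12,\qquad a=\Lambda-s-\kappa,\qquad N=\lceil e^{ma}\rceil,\qquad n=\lceil e^{m\Lambda}\rceil.
\]
Draw centers $\omega_1,\dots,\omega_N$ independently from the uniform distribution $\nu$ on the ball of radius $m^{3/2}$ about the origin. Let $\nu_N$ be their empirical measure, and let $\mu$ be the law of a uniformly chosen center plus an independent copy of $G$. Draw $x_1,\dots,x_n$ independently from $\mu$, and let $p_X$ be their empirical measure.

Call a point \emph{good} if its distance to every center is at least $\sqrt m$. The point $x_j$ is at distance exactly $\sqrt m$ from the center that generated it. Any other center is closer than $\sqrt m$ with probability at most $m^{-m}$. So $x_j$ fails to be good with probability at most
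\[
(N-1)m^{-m}\le\exp\Big\{\frac m2\big(\ln(2s)+1-2s\big)-m\kappa\Big\}\le e^{-m\kappa}.
\]
Apply Markov's inequality, and apply Lemma~\ref{lem:vc} to each of the two samples, noting that $\ln N\le\ln n=O(m\ln m)$. With probability at least $1/4$, the following hold, the last two for all closed balls $B$:
\begin{gather}
p_X(\text{good points})\ge1-4e^{-m\kappa},\label{eq:good}\\
\nu_N(B)\le2\nu(B)+m^3/N,\label{eq:ball1}\\
p_X(B)\le2\mu(B)+m^3/n.\label{eq:ball2}
\end{gather}
We fix such a realization.

\medskip\noindent\textbf{Two achievable constraints.} Let $R=ma+2$. Describing $X$ by its center gives $R(m,\infty)\le\ln N\le R$. Describing $X$ exactly gives $R(0,0)\le\ln n\le m\Lambda+2$. Next, $\E\norm X^2\le m(m+1)^2$. Lemma~\ref{lem:self} with correlation $w=1-\frac1{4s(m+1)^2}$ yields
\[
R\Big(\frac m{2s},0\Big)\le m\,r(w)=\frac m2\ln\big(2s(m+1)^2\big)+\frac m2\ln\frac2{1+w}\le m\Big(\Lambda-\frac12\Big)+2.
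\]
By \eqref{eq:half}, we can mix this coupling, with weight $2(s+\kappa)$, and the identity coupling. The result is $R(m(1+\kappa/s),0)\le m(\Lambda-s-\kappa)+2=R$. Thus, whatever the perception measure,
\begin{equation}\label{eq:two}
(m,\infty)\in\Omega(R),\qquad\big(m(1+\kappa/s),0\big)\in\Omega(R).
\end{equation}

\medskip\noindent\textbf{A bound on the partition function.} For $y,\hat x\in\R^m$, let
\[
\Phi(y,\hat x)=\E\exp\big\{-s(1-t)\norm{X-y}^2-st\norm{X-\hat x}^2\big\}\le1.
\]
We claim that
\begin{equation}\label{eq:Phi}
\Phi(y,\hat x)\le m^4e^{-m\Lambda}\qquad\text{for every }y\text{ and every good }\hat x.
\end{equation}
Put $z=(1-t)y+t\hat x$ and $\delta=\norm{z-\hat x}/\sqrt m$. Completing the square gives
\[
\Phi(y,\hat x)=e^{-sm\frac t{1-t}\delta^2}\ \E e^{-s\norm{X-z}^2}.
\]
The superlevel sets of $x\mapsto e^{-s\norm{x-z}^2}$ are balls. Integrating \eqref{eq:ball2} over the levels in $(0,1]$, we get
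\[
\E e^{-s\norm{X-z}^2}\le2\int k(z-\omega)\,d\nu_N(\omega)+\frac{m^3}n.
\]
By Lemma~\ref{lem:sphere}, the superlevel sets of $\omega\mapsto k(z-\omega)$ are also balls. Only the levels up to $k^*=\max_ik(z-\omega_i)$ contribute to the last integral. So \eqref{eq:ball1} gives
\[
\int k(z-\omega)\,d\nu_N(\omega)\le2\int k(z-\omega)\,d\nu(\omega)+\frac{m^3k^*}N.
\]
The density of $\nu$ is at most $\Gamma(\frac m2+1)/(\pi m^3)^{m/2}$, and $\Gamma(\frac m2+1)\le2\sqrt m\,(m/2e)^{m/2}$. Hence
\[
\int k(z-\omega)\,d\nu(\omega)\le\frac{\Gamma(\frac m2+1)}{(sm^3)^{m/2}}\le2\sqrt m\,(2esm^2)^{-m/2}=2\sqrt m\,e^{-m\Lambda}.
\]

It remains to bound the term involving $k^*$. Let $\omega_i$ attain the maximum, and write $\norm{z-\omega_i}=\varrho\sqrt m$. Since $\hat x$ is good, $\varrho+\delta\ge1$. For every $w\in[0,1)$, the Cauchy--Schwarz inequality then gives
\[
(\varrho-w)^2+\frac t{1-t}\,\delta^2\ge t\,(|\varrho-w|+\delta)^2\ge t(1-w)^2.
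\]
Together with \eqref{eq:kappa} and \eqref{eq:half}, this implies
\begin{align*}
&(m-3)r(w)+sm\Big(1-w^2+(\varrho-w)^2+\frac t{1-t}\,\delta^2\Big)\\
&\qquad\ge(m-3)\big[r(w)+s\big(1-w^2+t(1-w)^2\big)\big]\\
&\qquad\ge(m-3)(s+\kappa)\ge m(s+\kappa)-\frac32.
\end{align*}
By \eqref{eq:kbound} and $N\ge e^{ma}$, we conclude that
\[
e^{-sm\frac t{1-t}\delta^2}\,\frac{k^*}N\le2e^{3/2}\sqrt m\,e^{-m\Lambda}.
\]
Collecting the three terms,
\[
\Phi(y,\hat x)\le\big(8\sqrt m+4e^{3/2}m^{7/2}+m^3\big)e^{-m\Lambda},
\]
which proves \eqref{eq:Phi} for large $m$.

\medskip\noindent\textbf{The rate of a universal representation.} Let $Z$ be $\gamma\Omega(R)$-universal. Run the decoders for the two constraints in \eqref{eq:two}, scaled by $\gamma$, independently given $Z$. This produces a Markov chain $X\leftrightarrow Z\leftrightarrow(Y,\hat X)$ with
\[
\E\norm{X-Y}^2\le\gamma m,\qquad\E\norm{X-\hat X}^2\le\gamma m(1+\kappa/s),\qquad p_{\hat X}=p_X.
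\]
The Gibbs variational inequality, applied to each conditional law of $X$ given $(Y,\hat X)$, gives
\[
I(X;Y,\hat X)+s(1-t)\E\norm{X-Y}^2+st\,\E\norm{X-\hat X}^2\ge-\E\ln\Phi(Y,\hat X).
\]
The left side is at most $I(X;Z)+\gamma m(s+t\kappa)$. Because $p_{\hat X}=p_X$, the bounds \eqref{eq:good}, \eqref{eq:Phi} and $\Phi\le1$ show that the right side is at least
\[
(1-4e^{-m\kappa})(m\Lambda-4\ln m)\ge m\Lambda-4\ln m-1.
\]
Using $\Lambda=a+s+\kappa$, $1-\gamma t=\lambda$ and \eqref{eq:kappa}, we obtain
\begin{align*}
I(X;Z)&\ge ma+m\big(\lambda\kappa-(\gamma-1)s\big)-4\ln m-1\\
&=R+m\lambda r(u)-4\ln m-3.
\end{align*}
Since $\lambda r(u)=c(\gamma)$ and $\bar R(\Omega(R))\le R$, this completes the proof.
\end{proof}

\subsection{General Perception Measures}

Below, $h$ denotes the binary entropy function.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) Let $R=\bar R(\Theta)$. Every $(D,P)\in\Theta$ has $R(D,\infty)\le R$, and hence $D\ge D_\infty$. Lemma~\ref{lem:points} with $u=1/2$ gives $\hat X\sim p_X$ with
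\[
\E\norm{X-\hat X}^2\le D_\infty,\qquad I(X;\hat X)\le R+\frac m2\ln\frac43.
\]
This one reconstruction meets every constraint in $\Theta$.

(b) Fix $\delta\in(0,1/2)$ and an integer $K$ with $\delta\ln K\ge m$. For $j=1,\dots,K$, choose $\tau_j$ with $\Pr(X_1>\tau_j)=\delta j/K$, and let $B_j$ be the indicator of $\{X_1>\tau_j\}$. For $\eta>0$, define
\[
\hat X_j=(b_j+\eta B_j)\,e_1,\qquad b_j=\sqrt{\delta(K-j)/K},
\]
where $e_1$ is the first basis vector. Let $q_j$ be the law of $\hat X_j$, and let $D_j=\E\norm{X-\hat X_j}^2$. As $\eta\to0$, we have $D_j\to m+\delta(K-j)/K$. We can therefore fix $\eta>0$ such that
\[
m+\delta>D_1>D_2>\dots>D_K.
\]

Any reconstruction with law $q_j$ has the form $(b_j+\eta B)e_1$, with $B\in\{0,1\}$ and $\E B=\E B_j$. Its distortion is
\[
D_j+2\eta\,\E\big[(X_1-\tau_j)(B_j-B)\big]=D_j+2\eta\,\E\big[|X_1-\tau_j|\,|B_j-B|\big].
\]
This is at least $D_j$, with equality only if $B=B_j$ almost surely.

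Put $d(p_X,q_j)=d(q_j,p_X)=P_j:=1+\frac j{K+1}$, and give every other pair of distinct distributions distance $2$. All non-zero distances lie in $[1,2]$, so $d$ is a metric. Let $\Theta=\{(D_j,P_j):1\le j\le K\}$. The reconstructions $\hat X_j$ show that $\bar R(\Theta)\le h(\delta)$.

Now let $Z$ be $\Theta$-universal. The output of the decoder for $(D_j,P_j)$ has one of the laws $p_X,q_1,\dots,q_j$. It cannot have law $q_i$ with $i<j$, because $D_i>D_j$. There are two cases.

Suppose some decoder has an output $\hat X\sim p_X$. Its distortion is at most $m+\delta$, so $\E\ip X{\hat X}\ge um$ with $u=\frac12-\frac\delta{2m}$. Then $\E\norm{X-u\hat X}^2\le m(1-u^2)$, and the Gaussian rate-distortion function gives $I(X;Z)\ge m\,r(u)$.

Otherwise, the $j$th decoder outputs $\hat X_j$ almost surely, for every $j$. By the Markov condition, $B_j$ is then conditionally independent of itself given $Z$, so it is almost surely a function of $Z$. The thresholds cut out $K$ intervals of probability $\delta/K$ each. Hence
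\[
I(X;Z)\ge H(B_1,\dots,B_K)\ge\delta\ln K\ge m\ge m\,r(u).
\]

It follows that $A(\Theta)\ge m\,r(\frac12-\frac\delta{2m})-h(\delta)$. This tends to $\frac m2\ln\frac43$ as $\delta\to0$.
\end{proof}

\subsection{Low Rates}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $R=\bar R(\Theta)$. By Lemma~\ref{lem:points}, there are $Y$ with distortion at most $D_\infty$ and $\hat X\sim p_X$ with distortion at most $D_0$, each of rate at most $R$. Make them conditionally independent given $X$. Then $I(X;Y,\hat X)\le2R$, and Lemma~\ref{lem:ends} gives $R(\Theta)\le2R$.

For sharpness, let $B\sim\mathrm{Bernoulli}(p)$, and let $S$ be an independent uniform sign. All asymptotics are as $p\to0$. Now put $R=h(p)$, and define
\[
X=S'+LB,\qquad S'=S(1-B),\qquad pL^2=R^{3/4},\quad L>0.
\]
Then $L\to\infty$, so $B$ is a function of $X$. Also, $\Var(X)=(1-p)(1+R^{3/4})\to1$.

The description $B$ has rate $R$ and distortion $1-p$. Next, let $\hat S$ be the output of a binary symmetric channel with input $S$ and $I(S;\hat S)=R$. Its correlation with $S$ is $\varrho=(1+o(1))\sqrt{2R}$. With an independent copy $\hat B$ of $B$, the variable $\hat S(1-\hat B)+L\hat B$ has law $p_X$, rate at most $R$, and covariance $(1-p)^2\varrho$ with $X$. Therefore
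\[
\Theta=\big\{(1-p,\infty),\ \big(2\Var(X)-2(1-p)^2\varrho,\,0\big)\big\}
\]
has $\bar R(\Theta)\le R$.

Let $Z$ be $\Theta$-universal. We show that $I(X;Z)\ge(2-o(1))R$, and may assume $I(X;Z)\le2R$. Write $\pi=\E[B|Z]$ and $\xi^2=\E[\E[S'|Z]^2]$ with $\xi\ge0$. Since $|S'|\le1$ and $\E[S'|B]=0$, the inequalities of Jensen and Pinsker give
\begin{equation}\label{eq:pinsker}
\xi^2\le\E\big[\E[S'|Z,B]^2\big]\le2I(X;Z|B)\le4R.
\end{equation}

The first constraint forces $\Var(\E[X|Z])\ge(1-p)R^{3/4}$. On the other hand,
\[
\Var(\E[X|Z])^{1/2}\le\xi+L\Var(\pi)^{1/2},\qquad\xi=o(R^{3/8}).
\]
Hence $\Var(\pi)\ge(1-o(1))p$, and so $\E[\pi(1-\pi)]=o(p)$. By concavity of $h$,
\[
H(B|Z)\le h\big(\E\min\{\pi,1-\pi\}\big)\le h\big(2\E[\pi(1-\pi)]\big)=o(R).
\]
Thus $I(B;Z)\ge(1-o(1))R$.

The second constraint provides a decoder output $\hat X\sim p_X$ with $\Cov(X,\hat X)\ge(1-p)^2\varrho$. Since $\hat X\le L$ and $\E\hat X\ge0$,
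\[
\Cov(X,\hat X)=\Cov(\E[S'|Z],\hat X)+L\Cov(B,\hat X)\le(1+o(1))\,\xi+R^{3/4}.
\]
It follows that $\xi^2\ge(2-o(1))R$, and \eqref{eq:pinsker} gives $I(X;Z|B)\ge(1-o(1))R$. Adding the two bounds,
\[
I(X;Z)=I(B;Z)+I(X;Z|B)\ge(2-o(1))R.
\]
So $R(\Theta)\ge(2-o(1))R\ge(2-o(1))\bar R(\Theta)$. Finally, $\bar R(\Theta)\ge R(\Theta)/2>0$ by the first part.
\end{proof}

\end{document}
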